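\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\ko}{{\cal O}}
\newcommand{\km}{{\cal M}}
\newcommand{\kx}{{\cal X}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Hdg}{{\rm Hdg}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\TR}{{\rm TR}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\gr}{{\rm gr}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Hodge numbers of moduli spaces of stable sheaves on K3 surfaces in
positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

G\"ottsche and Huybrechts \cite{GH} showed that many moduli spaces of rank
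two sheaves on a complex K3 surface have the Hodge numbers of a Hilbert scheme
of points. In characteristic zero this is now known for all primitive Mukai
vectors, because the two varieties are deformation equivalent
\cite{Hu1,OG,Yo}. Even their homological motives agree \cite{MSY}.

In characteristic $p$ both varieties lift, so their Betti numbers still agree
(see \cite{Fr} for the Galois representations). Hodge numbers, however, can
jump under reduction. They have been determined under restrictions on $p$: by
Charles in low degree \cite{Ch}, by Yang when $p$ is large compared to the
dimension \cite[\S5.1]{Ya}, and by Zou for Hilbert schemes in the tame case
\cite[Prop.~A.3]{Zo}. Here we decide when the theorem of G\"ottsche and
Huybrechts holds, for all primes, ranks and dimensions.

\medskip
{\bf Theorem:} {\it Let $X$ be a K3 surface over an algebraically closed field
of characteristic $p>0$, let $v$ be a primitive positive Mukai vector with
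$v^2=2n-2>0$, and let $H$ be a generic polarization. Then
$$h^{i,j}(M_H(v))=h^{i,j}(X^{[n]})\quad\mbox{for all }i,j,$$
unless $X$ is superspecial and $p$ divides $(v,w)$ for every algebraic Mukai
vector $w$. In that case the equality fails:
$h^{1,1}(M_H(v))\geq22$, whereas $h^{1,1}(X^{[n]})=21$.

If $X$ is not supersingular, the common values are the Hodge numbers of the
Hilbert scheme of $n$ points on a complex K3 surface.}
\medskip

We call $(X,v)$ {\it exceptional} in the excluded case. Exceptional pairs exist
for every $p$. In rank two they exist only for $p=2$ (Corollary \ref{cor}).
The complex Hodge numbers are given by the formula of \cite{GS}. For
supersingular $X$ we compare the two varieties directly and do not compute all
the common values. Nor do we compute the Hodge diamond in the exceptional case.

Both halves of the proof start from Markman's formula for the diagonal
\cite{M1}. In section 1 we deduce from it that the odd Hodge cohomology
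vanishes when $X$ has finite height. The model is Markman's proof that the
integral cohomology of a complex moduli space is torsion free \cite{M2}. His
K\"unneth decomposition in topological $K$-theory is not available here, and a
pairing with values in Witt vectors takes its place. In section 2 we treat
supersingular surfaces by changing the Mukai vector. Birational
correspondences do this as long as the divisibility of $v$ is unchanged. To
change the divisibility we use a Hecke operator. Hecke operators were used in
\cite{DHKSV} to prove $\chi$-independence for rational cohomology in
characteristic zero, and the way we compute their action on tautological
classes is familiar from \cite{Ne}.

\medskip
{\bf Notations:} The ground field is $k$, and $\NS=\NS(X)$.\\
$N=\IZ\oplus\NS\oplus\IZ$ is the algebraic Mukai lattice. A vector
$v=(v_0,c,v_2)$ has square $c^2-2v_0v_2$. It is {\it positive} if $v_0>0$, or
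if $v_0=0$, $c$ is effective and $v_2\neq0$. Its {\it divisibility} is the
positive generator of $(v,N)$.\\
$M=M_H(v)$ is the moduli space of semistable sheaves. A {\it generic} $H$ is
one outside the walls for $v$; then all these sheaves are stable. Note that
$X^{[n]}=M_H(1,0,1-n)$.\\
$X$ is {\it supersingular} if its height is infinite. Then $\NS$ has rank $22$
\cite{MP,KM}, and $\NS^\vee/\NS\cong(\IZ/p)^{2\sigma}$ with
$1\leq\sigma\leq10$ \cite{Ar}, \cite[Ch.~17]{Hu2}. It is {\it superspecial} if
$\sigma=1$.\\
$\Hdg(T)=\bigoplus H^j(T,\Omega^i)$ for $T$ smooth and projective, and
$h^{i,j}=\dim H^j(T,\Omega^i)$. This theory has a K\"unneth formula, Serre
duality, and cycle classes compatible with products, pull-back and
push-forward \cite{CR}.\\
Chow groups have integral coefficients, and $\pi$ denotes projection along $X$.

\section{Surfaces of finite height}

In this section $X$ is arbitrary unless stated otherwise. The height enters
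only in Corollary \ref{finite}.

\subsection{Lifts and the diagonal}

We use the following known facts.

{\bf 1.1.1} {\it Let $\Lambda\subset\NS$ be a primitive sublattice of rank at
most $9$ containing an ample class. After enlarging $k$, there are a discrete
valuation ring $\fo$ of characteristic zero with residue field $k$ and a
projective K3 surface $\kx/\fo$ with special fibre $X$, such that $\Lambda$
lifts and is the Picard group of the geometric generic fibre.}

Indeed, the deformation space of $(X,\Lambda)$ has points of characteristic
zero by \cite[\S7]{Br} (see also \cite{De} and \cite[App.~A]{LO}). At a generic
point of characteristic zero the Picard group is $\Lambda$, by Hodge theory.
Take a discrete valuation ring dominating the corresponding component. We call
$\kx$ a {\it $\Lambda$-lift}. Enlarging $k$ changes neither $\NS$ nor any Hodge
number. By the Lefschetz principle we may apply results on complex varieties to
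the geometric generic fibre.

{\bf 1.1.2} If $c,H\in\Lambda$, then $M$ is the special fibre of a smooth
projective moduli space $\km/\fo$ of relative dimension $2n$ \cite{La,Mu,Ch}.
The geometric generic fibre is deformation equivalent to a Hilbert scheme, and
Mukai's map $\theta$ is a Hodge isometry from $v^\perp$ onto its second
cohomology \cite{OG,Yo,BM}. For smooth projective $\fo$-schemes,
specialization of Chow groups commutes with products, pull-back, push-forward
and Chern classes \cite[\S20.3]{Fu}.

{\bf 1.1.3} For $m\gg0$ let $q:P\to M$ be the Brauer--Severi scheme whose fibre
over $[E_0]$ is the space of lines in $H^0(E_0(mH))$. Its relative dimension
$\nu$ can be made arbitrarily large. There is a universal sheaf $E$ on
$P\times X$, which restricts to $\ko(1)\boxtimes E_0$ over the fibre. Both $P$
and $E$ extend over $\km$.

\medskip
The first lemma is essentially due to Ogus \cite{Og}. We include a proof that
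covers $p=2$.

\begin{lemma}\label{class}
If $X$ is not superspecial, every $c\in\NS\setminus p\NS$ has nonzero class in
$H^1(X,\Omega^1)$.
\end{lemma}
{\it Proof:} Put $L=H^2_{\rm cris}(X/W)$ and $\varphi=F/p$, a semilinear
isometry of $L[1/p]$. We have $c\notin pL$ by \cite[1.4]{De}. By Mazur's
theorem \cite[8.26]{BO}, $(L+\varphi L)/L$ has length one, and the second step
of the Hodge filtration of $L/pL$ is the image of $\{x\in L:\varphi x\in pL\}$.

Suppose that the Hodge class of $c$ vanishes. Then $c=x+py$ with $x,y\in L$ and
$\varphi x\in pL$. Hence $c/p=\varphi(c)/p\in L+\varphi L$, so that
$L+\varphi L=L+W\cdot c/p$. This lattice is stable under the isometry
$\varphi$. Therefore it and its dual are spanned by $\varphi$-invariants. So
$X$ is supersingular and $L^{\varphi=1}=\NS\otimes\IZ_p$. The dual lattice has
colength one in $L$ and lies in $\NS\otimes W$, which has colength $\sigma$.
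Thus $\sigma=1$.\qed

\begin{lemma}\label{LH}
If $(X,v)$ is not exceptional, there is a class $t\in H^1(P,\Omega^1)$ which is
nonzero on the fibres of $q$. For any such class, $\Hdg(P)$ is a free
$\Hdg(M)$-module with basis $1,t,\dots,t^\nu$.
\end{lemma}
{\it Proof:} If $(v,w)$ is prime to $p$ for some $w\in N$, take
$t=c_1(R\pi_*(E\otimes B^\vee))$, where $B$ is a complex with Mukai vector $w$.
Otherwise $p$ divides $v_0$ and $v_2$, so $c\notin p\NS$. By Lemma \ref{class}
there is $\alpha\in H^1(X,\Omega^1)$ with $\int\alpha c=1$. Then
$t=\int_X\alpha\, c_2(E)$ restricts on the fibres to $v_0-1=-1$ times the
hyperplane class.

The powers of $t$ define a map
$\bigoplus_{e=0}^{\nu}\Omega_M^{i-e}[-e]\to Rq_*\Omega^i_P$. It is an
isomorphism, as one sees by filtering $\Omega^i_P$ with quotients
$q^*\Omega_M^{i-e}\otimes\Omega^e_{P/M}$.\qed

Let $P_1,P_2$ be two copies of $P$, with universal sheaves $E_1,E_2$, and put
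$C=R\pi_*(E_1^\vee\otimes E_2)$ on $P_1\times P_2$. Duals and tensor products
are derived.

\begin{lemma}\label{diag}
$c_{2n}(-C)=(q\times q)^*[\Delta_M]$ in the Chow ring of $P_1\times P_2$.
\end{lemma}
{\it Proof:} By specialization it suffices to prove this on the geometric
generic fibre of a lift. Off the irreducible subvariety $P\times_MP$ of
codimension $2n$, the complex $C[1]$ is a vector bundle of rank $2n-2$. So
$c_{2n}(-C)$ is an integer multiple of $[P\times_MP]$. The integer is $1$,
because the formula holds in rational cohomology
\cite[Thm.~1 and \S3]{M1}.\qed

\subsection{A pairing with values in Witt vectors}

In this subsection rings are animated (simplicial commutative) $k$-algebras and
schemes are derived. Fix $r\geq1$, let $G$ be cyclic of order $p^{r-1}$, and let
$\TR^r=\THH^G$ be the genuine fixed points of topological Hochschild homology.
We need two known facts.

{\bf 1.2.1} For a smooth $k$-algebra $A$ one has $\TR^r_0(A)=W_r(A)$ and
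$\TR^r_1(A)=W_r\Omega^1_A$, and the transfers are the Verschiebung maps $V$
\cite{HM,He}. Since $\TR^r$ commutes with sifted colimits, the projection to
$\pi_0$ for polynomial algebras extends to a natural ring map
$\lambda:\TR^r(R)\to W_r(R)$. For a quasi-compact separated scheme $T$ this
gives $\lambda:\TR_0^r(T)\to W_r(H^0(T,\ko))$.

{\bf 1.2.2} A perfect complex $B$ on $T$ with an endomorphism $f$ has a trace
$\tau(B,f)\in\TR^r_0(T)$ \cite{LM,CLMPZ}. It is the image of the Teichm\"uller
class of the variable under the functor
${\rm Perf}({\mathbb S}[z])\to{\rm Perf}(T)$ classifying $(B,f)$. So it is
natural for exact functors and multiplicative for tensor products. It is
additive in cofibre sequences of pairs, and $\tau(-,{\rm id})$ is induced by
the cyclotomic trace $K\to\TR^r$. For a projective module over a discrete ring,
$\tau(B,f)$ is the image in $W_r$ of the big Witt vector $\det(1-zf)$.

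\medskip
Let $P^\sharp$ be the relative spectrum over $P$ of
${\rm LSym}(\Omega^1_P[1])=\bigoplus\Omega_P^i[i]$. Then
$$H^d(P^\sharp,\ko)=\bigoplus_{j-i=d}H^j(P,\Omega^i).$$
Call an element of
$H^0(P_1^\sharp\times P_2^\sharp,\ko)=
\bigoplus_dH^d(P_1^\sharp,\ko)\otimes H^{-d}(P_2^\sharp,\ko)$
{\it even} if only even $d$ occur in it. The even elements form a subring. A
Witt vector is called even if its coordinates are. For
$\xi\in\TR^r_0(X\times P_1^\sharp)$ and $\eta\in\TR^r_0(X\times P_2^\sharp)$
put
$$\langle\xi,\eta\rangle=\lambda\,\pi_*(\xi\cdot\eta)\in
W_r\bigl(H^0(P_1^\sharp\times P_2^\sharp,\ko)\bigr).$$

\begin{proposition}\label{pair}
The Witt vector $\langle\xi,\eta\rangle$ is even in each of the following cases:

(a) $H^2(X,W_r\Omega^1)=0$;

(b) $\eta=\tau(B,{\rm id})$ with $B$ pulled back from $X\times P_2$.
\end{proposition}
{\it Proof:} We shall write $\langle\xi,\eta\rangle$ as a sum of two terms. In
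each of them, one argument is pulled back from the spectrum of a ring whose
homotopy is concentrated in even degrees.

{\it 1st step: a relative theory.} Cover $X$ by three affine open sets, and let
$U=\Spec A$ run through their seven intersections. For a polynomial algebra $R$
put $A_R=A\otimes R$ and
$$Y_U(R)=\bigl(\THH(A_R)\otimes_{\THH(R)}\tau_{\leq0}\THH(R)\bigr)^G,\qquad
Y(R)=\lim_UY_U(R).$$
The tensor product and the truncation are taken in genuine $G$-spectra. Each
$Y_U(R)$ is a connective commutative $W_r(R)$-algebra. By Zariski descent,
$Y(R)$ is given by the same formula with $X_R$ in place of $A_R$. The map
$\pi_*:\THH(X_R)\to\THH(R)$ is $\THH(R)$-linear. It therefore induces
$Y(R)\to W_r(R)$, and the composite with $\TR^r(X_R)\to Y(R)$ is
$\lambda\pi_*$. Define
$$\Phi=\lim_U\tau_{\geq2}Y_U,\qquad Z=\lim_U\tau_{\leq1}Y_U,\qquad
Z^0=\lim_U\pi_0Y_U,$$
so that $\Phi\to Y\to Z$ is a fibre sequence. Extend all these functors to
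animated rings by sifted colimits, and then to schemes by taking limits over
affine schemes. We may compute $\langle\xi,\eta\rangle$ from the images of
$\xi$ and $\eta$ in $Y$.

The limit over $U$ lowers connectivity by at most two. Hence $\Phi(R)$ is
connective for all $R$. Moreover, the product of $\Phi$ with
$\lim\tau_{\geq1}Y_U$ factors through $\lim\tau_{\geq3}Y_U$, which is
$1$-connective. As $W_r$ is discrete on polynomial algebras, the resulting map
to $W_r$ is naturally null. So
\begin{equation}\label{factor}
\Phi\otimes Y\to W_r\quad\mbox{factors through}\quad\Phi\otimes Z^0.
\end{equation}

{\it 2nd step: the homotopy groups of $Y_U$.} Let $R$ be polynomial. Before
taking fixed points, the fibre of $\TR^r(A_R)\to Y_U(R)$ is
$\THH(A_R)\otimes_{\THH(R)}\tau_{\geq1}\THH(R)$. It is $1$-connective, and its
first homotopy Mackey functor is generated by transfers of products. By 1.2.1
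we get $\pi_0Y_U(R)=W_r(A_R)$ and
$$\pi_1Y_U(R)=Q_r:=W_r\Omega^1_{A_R}\Big/
\sum_{s<r}V^s\bigl(W_{r-s}(A_R)\cdot W_{r-s}\Omega^1_R\bigr).$$
Let $\gr^s=\ker(W_{s+1}\Omega^1_A\to W_s\Omega^1_A)=V^s\Omega^1_A+dV^sA$. We
claim that
\begin{equation}\label{gr}
\rho\otimes(V^s\omega+dV^sf)\longmapsto V^s(\rho\omega)+dV^s(\rho f)
\end{equation}
is an isomorphism $R\otimes_k\gr^s\to\ker(Q_{s+1}\to Q_s)$. Here $k$ acts on
$\gr^s$ by the same formula.

By \cite[I.3.9]{Il}, the relations in $\gr^s$ are generated by
$V^s(g^{p^j-1}dg)=0$ for $j<s$ and $V^s(g^{p^s-1}dg)=dV^s(g^{p^s})$. They are
respected, because for $j\leq s$ we have in $Q_{s+1}$
$$V^s(\rho g^{p^j-1}dg)=V^{s-j}\bigl(V^j\rho\cdot d[g]\bigr)
=V^{s-j}d\bigl(V^j\rho\cdot[g]\bigr)=p^{s-j}dV^s(\rho g^{p^j}).$$
The map is surjective, since $V^s(f\,d\rho)=0$ in $Q_{s+1}$. For injectivity,
compose with the map from $Q_{s+1}$ to the relative de Rham--Witt module
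$W_{s+1}\Omega^1_{A_R/R}$ of Langer and Zink. The composite is
$W_{s+1}(A)$-linear. By \'etale base change \cite[Prop.~1.7]{LZ} we may assume
that $A$ is a polynomial algebra. Then $\gr^s$ has a basis consisting of the
basic Witt differentials with coefficient $V^s1$, and (\ref{gr}) replaces this
coefficient by $V^s\rho$. Injectivity follows from the uniqueness of the
expansion in basic Witt differentials \cite[Prop.~2.17]{LZ}.

Replacing $Q_r$ by its quotients $Q_s$ gives a tower
$Z=Z^r\to\dots\to Z^0$. By the claim, the fibre of $Z^{s+1}(R)\to Z^s(R)$ is
$R\otimes_kR\Gamma(X,\gr^s)[1]$, for all animated $R$.

{\it 3rd step: representability.} The scheme $W_r$ is an affine space, and
$R\Gamma(X,\ko)=k\oplus k[-2]$. So $\Omega^\infty Z^0$ is represented by
$D_0={\rm LSym}(k^r\oplus k^r[2])$. Its homotopy is a polynomial algebra on
generators of degree $0$, tensored with a divided power algebra on generators
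of degree $2$. In particular it is even.

We claim that in case (a) also $\Omega^\infty Z$ is represented by a ring $D$
with even homotopy. For $s\leq r$ we have $H^2(W_s\Omega^1)=0$, hence
$H^0(W_s\Omega^1)=0$ by Ekedahl's duality \cite{Ek}. So $H^0(\gr^s)=0$ for
$s<r$. Put $a_s=h^1(\gr^s)$ and $b_s=h^2(\gr^s)$. Then $Z^{s+1}(R)$ is the fibre
of a natural map
$$Z^s(R)\longrightarrow R^{a_s}[1]\oplus R^{b_s}.$$
Suppose that $\Omega^\infty Z^s=\Spec D_s$. By Yoneda's lemma the first
component is null on $\Spec D_s$, and the second is given by $b_s$ elements of
$\pi_0D_s$. By induction, $\Omega^\infty Z=\Spec D$, where $D$ is the derived
quotient of a polynomial ring over $D_0$ in $\sum a_s$ variables by $\sum b_s$
elements.

By translation, every nonempty fibre of $\Spec D$ over a $k$-point of
$\Spec D_0$ is isomorphic to the fibre over zero. The underlying scheme $S$ of
the latter is of finite type and is a module over the ring scheme $W_r$.
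Moreover $S(k)=H^1(X,W_r\Omega^1)$. This module has length $\sum(a_s-b_s)$,
because $H^0$ and $H^2$ of $W_r\Omega^1$ vanish. A decomposition
$S(k)\cong\bigoplus W_{e_i}(k)$ yields a morphism $\prod{\mathbb A}^{e_i}\to S$
which is bijective on $k$-points. Hence $\dim S=\sum(a_s-b_s)$. The equations
defining $D$ thus form a regular sequence in each fibre. So $D$ is flat over
$D_0$, and $\pi_*D=\pi_0D\otimes_{\pi_0D_0}\pi_*D_0$ is even.

{\it 4th step: decomposition of $\eta$.} We show that in $\pi_0Y(P_2^\sharp)$
\begin{equation}\label{dec}
\eta=g^*\zeta+\eta',
\end{equation}
where $\eta'$ comes from $\pi_0\Phi(P_2^\sharp)$, $g:P_2^\sharp\to\Spec D$ is a
morphism, $\pi_*D$ is even, and $\zeta\in\pi_0Y(D)$.

In case (a), let $g$ be the image of $\eta$ in $\pi_0Z(P_2^\sharp)$. The
universal class in $\pi_0Z(D)$ lifts to some $\zeta\in\pi_0Y(D)$, since
$\Phi(D)$ is connective. This gives (\ref{dec}).

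In case (b) we can take $D=k$. By the 2nd step, the extension of
$\tau_{\leq1}Y_U$ to animated rings is still $1$-truncated on smooth algebras.
So the image of $\eta$ in $\pi_0Z(P_2)$ depends only on the induced global
section of $\tau_{\leq1}\TR^r$ on $X\times P_2$. This presheaf is a Zariski
sheaf on affine open sets, by 1.2.1. The sheafification of $\tau_{\leq1}K$ is
the stack of graded line bundles. Hence the section depends only on the rank
and the determinant of $B$. As $H^1(X,\ko)=0$, we have
$\det B=L_1\boxtimes L_2$, and we may replace $B$ by $L_1+L_2$ plus a multiple
of $\ko$. The class of $L_1$ comes from $Y(k)$. The class of $L_2$ in
$\pi_0Y(P_2)$ comes from $\pi_0W_r(P_2)=W_r(k)$. This gives (\ref{dec}).

Now $\langle\xi,g^*\zeta\rangle$ is pulled back from
$P_1^\sharp\times\Spec D$. The ring of functions of this scheme is
$\bigoplus_dH^{2d}(P_1^\sharp,\ko)\otimes\pi_{2d}D$, so
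$\langle\xi,g^*\zeta\rangle$ is even. By (\ref{factor}),
$\langle\xi,\eta'\rangle$ depends only on the image of $\xi$ in $Z^0$, which is
a morphism $P_1^\sharp\to\Spec D_0$. It is therefore pulled back from
$\Spec D_0\times P_2^\sharp$, and it is even as well.\qed

\subsection{Vanishing of the odd Hodge cohomology}

\begin{lemma}\label{det}
Let $f$ be a nilpotent endomorphism of a perfect complex $B$ on
$P_1^\sharp\times P_2^\sharp$. If $\lambda\tau(B,f^e)\in W_r$ is even for all
$e\geq1$, then the coefficient of $z^m$ in $\det(1-zf)$ is even for $m<p^r$.
\end{lemma}
{\it Proof:} Over a $\IZ_{(p)}$-algebra, the first $p^r-1$ coefficients of a big
Witt vector $w$ are universal polynomials in the coordinates of the images in
$W_r$ of the Frobenius transforms $F_ew$, $e\geq 1$. So it suffices to show that
$F_e\det(1-zf)$ has image $\lambda\tau(B,f^e)$.

Both sides are additive in cofibre sequences of pairs. By Serre vanishing there
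is a map $B'\to B$ from a shifted vector bundle which is surjective on the top
cohomology sheaf. If $f^l=0$, it extends to a map of pairs
$(B'[x]/x^l,x)\to(B,f)$. The induced endomorphism of the cone is again
nilpotent. By induction on the Tor-amplitude we may assume that $B$ is a vector
bundle, say of rank $d$. Then both sides are pulled back from the smooth stack
$[{\mathfrak{gl}}_d/{\rm GL}_d]$. They agree on the atlas ${\mathfrak{gl}}_d$
by 1.2.2.\qed

\begin{proposition}\label{odd}
Assume that $(X,v)$ is not exceptional and that $H^2(X,W_r\Omega^1)=0$. Then
$H^j(M,\Omega^i)=0$ whenever $i<p^r$ and $i+j$ is odd.
\end{proposition}
{\it Proof:} The Atiyah class of a perfect complex on $P_1\times P_2$ defines a
nilpotent endomorphism ${\rm at}$ of its pull-back to
$P_1^\sharp\times P_2^\sharp$. With the appropriate sign convention, the total
Chern class is $\det(1-{\rm at})$, by the splitting principle.

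Let $a$ and $b$ be the Atiyah classes of $E_1^\vee$ and $E_2$ relative to $X$.
They are endomorphisms over $X\times P_1^\sharp$ and $X\times P_2^\sharp$. They
induce commuting endomorphisms of the pull-back of $C$, and the Atiyah class of
$C$ is $a+b$, by the Leibniz rule and base change. In $\IZ[[a,b]]$ we can write
$$1-a-b=(1-a)\prod_{\kappa\geq0,\ \mu\geq1}
(1-a^\kappa b^\mu)^{e_{\kappa\mu}},\qquad e_{\kappa\mu}\in\IZ.$$
Hence
$$c(-C)=\det(1-a)^{-1}\prod\det(1-a^\kappa b^\mu)^{-e_{\kappa\mu}}.$$
By 1.2.2 we have, for all $\kappa,\mu\geq0$,
$$\lambda\tau(C,a^\kappa b^\mu)=
\langle\tau(E_1^\vee,a^\kappa),\tau(E_2,b^\mu)\rangle.$$

Apply Proposition \ref{pair}(b) and Lemma \ref{det} for all Witt lengths. They
show that $\det(1-a)$ is even. For $\mu\geq1$, the coefficient of $z^m$ in
$\det(1-za^\kappa b^\mu)$ lies in the cohomology of
$\Omega^{m\kappa}\boxtimes\Omega^{m\mu}$, by homogeneity. It can contribute to
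the component of $c(-C)$ in the cohomology of $\Omega^{2n-i}\boxtimes\Omega^i$
only if $m\leq i<p^r$. In that range it is even, by Proposition \ref{pair}(a)
and Lemma \ref{det}. So this component of $c_{2n}(-C)$ is even.

By Lemmas \ref{diag} and \ref{LH}, the same component of $[\Delta_M]$ involves
only classes of even degree. But it is the sum over $j$ of the tensors in
$H^{2n-j}(M,\Omega^{2n-i})\otimes H^j(M,\Omega^i)$ defined by Serre duality.
\qed

\begin{corollary}\label{finite}
Assume that $(X,v)$ is not exceptional. If $X$ has finite height, or if $i<p$,
then $h^{i,j}(M)$ is the corresponding Hodge number of the Hilbert scheme of
$n$ points on a complex K3 surface. In particular, $h^{1,1}(X^{[n]})=21$ for
every $X$.
\end{corollary}
{\it Proof:} We always have $H^2(X,\Omega^1)=0$ \cite{RS}. If the height is
finite, then $H^2(X,W\Omega^1)=0$ \cite[II.7.2]{Il}, and this group surjects
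onto $H^2(X,W_r\Omega^1)$ for every $r$. By Proposition \ref{odd}, no two
consecutive cohomology groups of $\Omega^i_M$ are nonzero. Hence the cohomology
of $\Omega^i_{\km/\fo}$ is free and commutes with base change. Now use
1.1.2.\qed

\section{Supersingular surfaces}

From now on $X$ is supersingular. Since $pN^\vee\subset N$, a primitive vector
has divisibility $1$ or $p$.

\subsection{Changing the Mukai vector}

\begin{lemma}\label{bir}
Let $\km$ and $\km'$ be smooth and projective over $\fo$. If their geometric
generic fibres are birational irreducible symplectic varieties, then their
special fibres have the same Hodge numbers.
\end{lemma}
{\it Proof:} Rie\ss\ constructs an integral correspondence $\Gamma$ of degree
zero between the geometric generic fibres such that $\Gamma^t\circ\Gamma$ and
$\Gamma\circ\Gamma^t$ are rationally equivalent to the diagonals
\cite[Thm.~3.2 and its proof]{Ri}. These identities hold over a finite
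extension of the fraction field, and they specialize. So the specialization of
$\Gamma$ induces an isomorphism on Hodge cohomology.\qed

\begin{proposition}\label{orbit}
Let $v,v'$ be primitive positive vectors with the same positive square and the
same divisibility $d$, such that $v'\equiv\pm v$ modulo $dN$. If $H$ is generic
for both, then $M_H(v)$ and $M_H(v')$ have the same Hodge numbers.
\end{proposition}
{\it Proof:} For every prime $\ell$ the form on $\NS/\ell\NS$ has rank at least
two. Choose two classes in $\NS$ with nonzero Gram determinant $\delta$. By the
Chinese remainder theorem, choose two more whose Gram determinant is prime to
$\delta$. Choose also $w,w'\in N$ with $(v,w)=(v',w')=d$. Let $\Lambda$ be the
saturation of the span of these four classes, of $H$, and of the
$\NS$-components of $v,v',w,w'$. Its rank is at most $9$, so there is a
$\Lambda$-lift.

Let $\widetilde H$ be the integral Mukai lattice of the geometric generic
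fibre. Put $N_\Lambda=\IZ\oplus\Lambda\oplus\IZ$, and let
$\Theta=N_\Lambda^\perp\subset\widetilde H$. Both $v$ and $v'$ have
divisibility $d$ in $N_\Lambda$, and $(v'\mp v)/d\in N_\Lambda$. The saturation
of $\Theta\oplus\IZ v$ is generated by $\Theta$ and one vector $(v+x)/d$ with
$x\in\Theta$, and similarly for $v'$. So the isometry which is $\pm1$ on
$\Theta$ and sends $v$ to $v'$ extends to the saturations.

The orthogonal complement of $\Theta\oplus\IZ v$ is the indefinite lattice
$K=v^\perp\cap N_\Lambda$. For every $\ell$ the form on $N_\Lambda/\ell$ has
rank at least four. On the hyperplane $K/\ell$ it therefore has rank at least
two. Thus $K^\vee/K$ is generated by ${\rm rk}\,K-2$ elements. Under these
conditions a primitive embedding into an even unimodular lattice is unique up
to isometry \cite[Thm.~1.14.4]{Ni}. So our isometry extends to $\widetilde H$.
It is a Hodge isometry, being $\pm1$ on $\Theta$, and it maps $v$ to $v'$.

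By the Torelli theorem \cite[Ex.~9.6, Cor.~9.9]{M3}, the geometric generic
fibres of the two moduli spaces are birational. Apply Lemma \ref{bir}.\qed

\begin{lemma}\label{beta}
Let $v=(v_0,c,v_2)$ be primitive of divisibility $p$ with $v^2>0$. There is a
primitive effective class $\beta\in\NS$ with $\beta^2=v^2$ and
$\beta\equiv\pm c$ modulo $p\NS$.
\end{lemma}
{\it Proof:} We have $p\mid v_0$, $p\mid v_2$ and $c\in p\NS^\vee\setminus p\NS$.
We first solve $(c+px)^2=v^2$ in $\NS\otimes\IZ_p$, that is,
$$(c/p,x)+x^2/2=-v_0v_2/p^2.$$
Restrict $x$ to a unimodular plane and complete the square. A nondegenerate
binary quadratic form over ${\mathbb F}_p$ takes all values, so there is a
solution modulo $p$. The gradient $c/p+x$ does not lie in $\NS\otimes\IZ_p$,
hence not in $p\NS^\vee\otimes\IZ_p$. So Hensel's lemma applies.

For $\ell\neq p$ the lattice $\NS\otimes\IZ_\ell$ contains a hyperbolic plane
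and thus represents $v^2$ primitively. An indefinite lattice of rank at least
four which represents a nonzero integer everywhere locally represents it
globally, and the solution can be chosen close to given local solutions at
finitely many primes \cite[Ch.~9, Thm.~1.5]{Ca}. Apply this at the primes
dividing $v^2$, among which is $p$. We obtain a primitive $\beta\equiv c$
modulo $p\NS$ with $\beta^2=v^2$. One of $\pm\beta$ is effective.\qed

\subsection{The Hecke correspondence}

Let $\beta$ be a primitive effective class with $\beta^2=2n-2>0$. The proper
subcurves of members of $|\beta|$ have only finitely many classes, and none of
these is proportional to $\beta$. Call $H$ {\it adapted} to $\beta$ if
$\IQ\beta+\IQ H$ contains none of these classes and $H$ is generic for
$(0,\beta,\chi)$ for $1\leq\chi\leq\beta^2+1$. Since $\NS$ has rank $22$, every
nonempty open subcone of the ample cone contains an adapted polarization.

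\begin{proposition}\label{hecke}
Assume that $H$ is adapted to $\beta$ and that the class of $\beta$ in
$H^1(X,\Omega^1)$ is nonzero. Then the spaces $M_\chi=M_H(0,\beta,\chi)$,
$1\leq\chi\leq\beta^2+1$, all have the same Hodge numbers.
\end{proposition}
{\it Proof:} Take a $\Lambda$-lift for $\Lambda=\NS\cap(\IQ\beta+\IQ H)$. On the
geometric generic fibre all curves in $|\beta|$ are integral. So all pure
sheaves with first Chern class $\beta$ and rank zero are stable there. Fix
$\chi\leq\beta^2$. Let $P\to M_\chi$ and $P'\to M_{\chi+1}$ be as in 1.1.3,
with universal sheaves $E,E'$ and relative dimensions $\nu'\geq2n$ and
$\nu\geq\dim P'+1$.

{\it 1st step: the correspondence.} In this step we work on the generic fibre.
Choose a resolution $0\to V_1\to V_0\to E'\to0$ by vector bundles on
$P'\times X$. They have equal rank. Let $S$ be the scheme of one-dimensional
quotients of the fibres of $E'$. It is the zero locus of $V_1\to\ko(1)$ in
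$\IP(V_0)$. Let $[S]^{\rm vir}$ be the localized top Chern class, which has
dimension $\dim P'+1$. Write $L=\ko(1)|_S$ and $u=c_1(L)$. By the projective
bundle formula, the push-forward of $u^j\cap[S]^{\rm vir}$ to $P'\times X$ is
$$s_j:=c_{j+1}(-E'^\vee).$$

Let $\gamma\subset S\times X$ be the graph of $S\to X$. The kernel $E_S$ of
$E'\to\ko_\gamma\otimes L$ is a flat family of stable sheaves, so it defines a
morphism $S\to M_\chi$. The fibre product $\widetilde S=S\times_{M_\chi}P$ is
the bundle of lines in a vector bundle $U$ of rank $\nu+1$. On it,
$E=E_S\otimes\ko_U(1)$. Cap the pull-back of $[S]^{\rm vir}$ with
$c_\nu(U/\ko_U(-1))$. The resulting class pushes forward to $[S]^{\rm vir}$.
It is killed by $c_1(\ko_U(1))$, since $c_{\nu+1}(U)\cap[S]^{\rm vir}=0$ for
dimension reasons. Let $\Gamma$ be its image in the Chow group of
$P\times P'\times X$. We view $\Gamma$ as a correspondence from $P$ to
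$P'\times X$.

Let $T$ be another copy of $P'$, and let $B$ be the dual of its universal
sheaf. For a $K$-theory class ${\cal E}$ on the product of some scheme with
$X$, consider the class
$$\Psi({\cal E})=c_m\bigl(-R\pi_*(B\otimes{\cal E})\bigr)\cdot
c_{m_1}({\cal E}_{(1)})\cdots c_{m_l}({\cal E}_{(l)})$$
on the product of that scheme with $T\times X^l$. Here ${\cal E}_{(i)}$ is the
pull-back through the $i$-th copy of $X$. On $S$ we have
$[E_S]=[E']-[\ko_\gamma\otimes L]$. So we can expand
$\Psi(E_S)=\sum_j\Psi_ju^j$ formally, with classes $\Psi_j$ on
$P'\times X\times T\times X^l$. The properties of $\Gamma$ just noted give
\begin{equation}\label{rule}
\Gamma_*\Psi(E)=\sum_j\Psi_j\,s_j.
\end{equation}
All classes other than $\Gamma$ in this identity are defined over $\fo$. After
specializing $\Gamma$, (\ref{rule}) holds on the special fibre, and hence in
Hodge cohomology.

{\it 2nd step: surjectivity.} Choose $\alpha\in H^1(X,\Omega^1)$ with
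$\int\alpha\beta=1$. Define
$${\sf T}:\Hdg(P)\to\Hdg(P'),\qquad{\sf T}(f)=\int_X\alpha\cdot\Gamma_*f.$$
This map preserves bidegrees. We show that it is surjective. Let
$\pt\in H^2(X,\Omega^2)$ be the class of a point. For $j\geq1$, $m\geq0$ and
$\eta\in\Hdg(T)$ put
$$x_j=\int_X\pt\cdot c_j(E),\quad y_j=\int_X\alpha\cdot c_{j+1}(E),\quad
f_{\eta,m}=\int_T\eta\cdot c_m\bigl(-R\pi_*(B\otimes E)\bigr).$$
Define $x_j',y_j',f'_{\eta,m}\in\Hdg(P')$ in the same way. Let $I$ and $J$ be
the nilpotent ideals generated by the $x'_j$ and by the $y'_j$, respectively.

Modulo $I$, every $c_j(E')$ with $j\geq1$ has degree at least two along $X$,
and $\Hdg(X)$ vanishes in degrees above four. Hence, modulo $I$,
\begin{equation}\label{cong}
\alpha s_0\equiv\pt,\qquad\alpha s_j\equiv\pm y'_j\cdot\pt\quad(j\geq1),\qquad
\alpha^2s_j\equiv0\quad(j\geq0).
\end{equation}

Now apply (\ref{rule}) with $l=0$. Replacing $E'$ by $E_S$ adds $B\otimes L$ to
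$-R\pi_*(B\otimes E')$. Let $B_0$ be the restriction of $B$ to
$T\times\{\mbox{point}\}$. Then (\ref{cong}) gives
$${\sf T}(f_{\eta,m})\equiv f'_{\eta,m}+\sum_{i=1}^mf'_{\eta c_i(B_0),\,m-i}
\pmod{I+J}.$$
Let $\cal F$ be the span of the $f_{\eta,m}$. By induction on $m$, all
$f'_{\eta,m}$ lie in ${\sf T}({\cal F})+I+J$.

The class $y'_1$ restricts to minus the hyperplane class on the fibres of
$q:P'\to M_{\chi+1}$. So the second assertion of Lemma \ref{LH} applies with
$t=y'_1\in J$. In particular $q_*$ is surjective. By Lemma \ref{diag} we have
$f'_{\eta,2n}=\pm q^*q_*\eta$, so these classes span $q^*\Hdg(M_{\chi+1})$.
Therefore
\begin{equation}\label{span}
{\sf T}({\cal F})+I+J=\Hdg(P').
\end{equation}

Next let $\bf x$ and $\bf y$ be monomials in the $x_j$ and in the $y_j$, with
counterparts ${\bf x}',{\bf y}'$ on $P'$, and let $f\in\cal F$. Compute
${\sf T}({\bf xy}f)$ from (\ref{rule}), integrating over each auxiliary copy of
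$X$ against $\pt$ or $\alpha$. The coefficients of
$c(-\ko_\Delta\otimes L)-1$, as a series in $u$, are supported on the diagonal
$\Delta\subset X\times X$. They are therefore multiples of $[\Delta]$. So in
the expansion $x_j$ is replaced by $x'_j$ plus a multiple of $\pt$, and $y_j$
by $y'_j$ plus a multiple of $\alpha$. The multiples of $\pt$ are killed by the
factor $\alpha$ in $\sf T$. The multiples of $\alpha$ give terms divisible by
some $\alpha^2s_j$. By (\ref{cong}),
$${\sf T}({\bf xy}f)\equiv{\bf x}'{\bf y}'\,{\sf T}(f)\pmod{{\bf x}'I}.$$
Together with (\ref{span}) this shows that, for all $a,b\geq0$,
$$I^aJ^b\subset{\rm im}\,{\sf T}+I^aJ^{b+1}+I^{a+1}.$$
As $J$ is nilpotent, $I^a\subset{\rm im}\,{\sf T}+I^{a+1}$. As $I$ is
nilpotent, $\sf T$ is surjective.

{\it 3rd step: counting.} By Lemma \ref{LH} and the 2nd step, for
$i,j\leq2n$ the sum
$$\sum_{e\geq0}h^{i-e,j-e}(M_\chi)$$
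is a non-increasing function of $\chi$ for $1\leq\chi\leq\beta^2+1$. Tensoring
with the line bundle $\beta$ identifies the generic fibres for $\chi=1$ and
$\chi=\beta^2+1$. By Lemma \ref{bir} the first and last values agree. So all
these sums are constant, and hence so are the Hodge numbers.\qed

\subsection{The exceptional case}

\begin{proposition}\label{exc}
If $(X,v)$ is exceptional, then $h^{1,1}(M)\geq22$.
\end{proposition}
{\it Proof:} Choose dual generators of $H^0(X,\Omega^2)$ and $H^2(X,\ko)$, and
integrate them against $c_2(E)$. This gives classes
$$\omega\in H^0(P,\Omega^2)=H^0(M,\Omega^2),\qquad
\bar\omega\in H^2(P,\ko)=H^2(M,\ko).$$
A two-form has divided powers $\omega^{[m]}$ over any base. Consider the
bilinear form
$$b(x,y)=\int_Mx\,y\,\omega^{[n-1]}\,\bar\omega^{n-1}$$
on $H^1(M,\Omega^1)$.

Every $w\in v^\perp\cap N$ defines a determinant line bundle $\theta(w)$ on
$M$. Given two such vectors $w,w'$, choose a lift to which $H,v,w,w'$ extend.
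The classes $\omega$ and $\bar\omega$ extend by the same construction. On the
generic fibre they are, up to sign, the images under $\theta$ of two dual
isotropic classes orthogonal to $w$ and $w'$. There the Fujiki relation says
that the integral of a product of $2n$ classes of degree two is the sum, over
all perfect matchings, of the products of their pairings. So the integral of
$\theta(w)\theta(w')\omega^{n-1}\bar\omega^{n-1}$ is $\pm(n-1)!\,(w,w')$, with a
sign depending only on conventions. Dividing by $(n-1)!$ and reducing, we get
$$b(\theta(w),\theta(w'))=\pm(w,w')\quad\mbox{in }k.$$

Since $\sigma=1$, the space $N/pN^\vee$ has dimension $22$, and the Mukai
pairing modulo $p$ is nondegenerate on it. The lattice $v^\perp\cap N$ surjects
onto this space. Indeed, let $x\in N$ and write $(v,x)=pm$. As $v$ is
primitive, there is $y\in N^\vee$ with $(v,y)=m$, and then
$x-py\in v^\perp\cap N$. So $b$ has rank at least $22$.\qed

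{\bf Proof of the theorem:}
{\it i)} If $X$ has finite height, apply Corollary \ref{finite} to $v$ and to
$(1,0,1-n)$.

{\it ii)} If $X$ is supersingular and $v$ has divisibility $1$, apply
Proposition \ref{orbit} with $v'=(1,0,1-n)$.

{\it iii)} Suppose that $X$ is supersingular with $\sigma\geq2$ and that $v$ has
divisibility $p$. Choose $\beta$ as in Lemma \ref{beta}. Moving $H$ within its
chamber, we may assume that it is adapted to $\beta$. The vector $(0,\beta,p)$
is primitive, has divisibility $p$, and is congruent to $\pm v$ modulo $pN$. By
Proposition \ref{orbit}, $M_H(v)$ has the Hodge numbers of $M_H(0,\beta,p)$.
The Hodge class of $\beta$ is nonzero by Lemma \ref{class}, and $p\leq\beta^2$
because $p$ divides $\beta^2$. By Proposition \ref{hecke} these are also the
Hodge numbers of $M_H(0,\beta,1)$. The vector $(0,\beta,1)$ has divisibility
$1$, so {\it ii)} applies.

{\it iv)} In the exceptional case use Proposition \ref{exc} and Corollary
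\ref{finite}.\qed

\begin{corollary}\label{cor}
For rank two moduli spaces, the equality of Hodge numbers proved in \cite{GH}
holds on every K3 surface in every odd characteristic. In every characteristic
$p$ the equality fails for some moduli spaces of rank $p$ with primitive ample
determinant and arbitrarily large dimension. In particular, the theorem of
\cite{GH} is false in characteristic two.
\end{corollary}
{\it Proof:} In an exceptional pair the rank is divisible by $p$. Conversely,
let $X$ be superspecial and pick $c\in p\NS^\vee\setminus p\NS$. Add $p$ times a
large ample class, and divide by an integer prime to $p$, to make $c$ primitive
and ample. Then $(X,v)$ is exceptional for $v=(p,c,-pm)$ and every
$m\geq0$.\qed

\end{document}
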